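\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\fF{{\mathcal F}}
\def\lL{{\mathcal L}}
\def\nN{{\mathcal N}}
\def\RR{{\mathbb R}}
\def\codim{\operatorname{codim}}
\def\TV{{\mathrm{TV}}}
\def\sm{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign functions and hyperplane walks]{Sign functions and random walks
on hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk on the chambers of a hyperplane arrangement, observed on a
subarrangement, is a diagonalizable Markov chain whose eigenvalues,
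multiplicities and rate of convergence are described by a theorem of
Athanasiadis and Diaconis. We give a short proof of this theorem, and of the
results of Bidigare--Hanlon--Rockmore and Brown--Diaconis on which it rests.
The transition matrix is triangular in a basis of products of sign functions.
The M\"obius function appears because a map with no fixed chamber has trace
zero. No topology, semigroup theory or formula for the number of chambers is
used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The hyperplane walks of Bidigare, Hanlon and Rockmore \cite{BHR} include
move-to-front schemes, inverse riffle shuffles and the Ehrenfest urn. Their
eigenvalues are partial sums of the weights, with multiplicities given by a
M\"obius function \cite{BHR}, and their transition matrices are diagonalizable
\cite{BD}. Athanasiadis and Diaconis \cite[Theorem 3.3]{AD} showed that all of
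this, together with the convergence bounds of \cite{BD}, persists when the walk
is observed only on a subarrangement. We prove their theorem from the
definitions. The method can be seen in a small case, to which we return at
the end.

\begin{example}[Three Cards] \label{ex:three}
In a deck of $n \ge 3$ cards, repeatedly move card $i$ to the top with
probability $w_i$, and watch only the relative order of cards $1,2,3$. Let
$a,b,c \in \{\pm1\}$ record whether $1$ is above $2$, $2$ is above $3$ and $3$
is above $1$. A move either leaves a given sign alone or overwrites it with a
constant. So it turns a product of signs into itself or, up to sign, into a
shorter product. Hence the transition matrix is triangular in a basis made of
such products, here $1,a,b,c,ab,bc$. Reversing the three cards is also
triangular in this basis, with diagonal $1,-1,-1,-1,1,1$. It fixes no ordering,
so its trace is zero. The resulting equation $1-3+2=0$ is the recursion which
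defines the M\"obius function of the lattice of partitions of $\{1,2,3\}$.
\qed
\end{example}

The shortest route to the theorem that we know of in the literature joins two
separate arguments. The eigenvalues are found in \cite[Section 3]{AD} by
computing the traces of all powers of the transition matrix. That computation
uses Zaslavsky's chamber count \cite{Za} at every face, and the signs of the
M\"obius function come from a theorem of Rota \cite{Ro}. Diagonalizability is
proved by Steinberg \cite{St} in the algebra of a left regular band, by
induction on its support lattice, after passing to the submonoid generated by
the elements of positive weight. In the proof below, both the eigenvalues and
diagonalizability are read off from one identity, (\ref{eq:key}), and the
multiplicities come from the trace of one map at each intersection subspace. The
theorems of Zaslavsky and Rota, for real arrangements, become consequences
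rather than ingredients. For the Markov property and the convergence bounds the
known arguments are already short, and we include them for completeness.

Section \ref{sec:back} fixes notation and reviews earlier work. Section
\ref{sec:main} states and proves the theorem, and Section \ref{sec:app} works
out Example \ref{ex:three}.

\section{Background}
\label{sec:back}

\subsection{Hyperplane walks}

Let $\aA$ be a finite set of affine hyperplanes in $V=\RR^n$. For $H \in \aA$,
fix an affine function $\ell_H$ with zero set $H$, and let $\sigma_H(x) \in
\{-1,0,1\}$ be the sign of $\ell_H(x)$. The \emph{faces} of $\aA$ are the
classes of points having the same sign vector $(\sigma_H(x))_{H \in \aA}$, and
the \emph{chambers} are the faces with no zero sign. They form sets $\fF_\aA$
and $\cC_\aA$. Given faces $F, G$ and points $x \in F$, $y \in G$, the product
$FG$ is the face containing $x+\varepsilon(y-x)$ for small $\varepsilon>0$. Since
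$\ell_H$ is affine,
\begin{equation} \label{eq:rule}
  \sigma_H(FG) \ = \ \begin{cases}
     \sigma_H(G), & \text{if } F \subseteq H, \\
     \sigma_H(F), & \text{otherwise.} \end{cases}
\end{equation}
So the product is well defined and associative, and $FC$ is a chamber whenever
$C$ is.

Let $w$ be a probability measure on $\fF_\aA$. The \emph{hyperplane walk}
associated to $w$ moves from a chamber $C$ to $FC$, where $F$ is drawn from $w$
independently at each step. For $W \subseteq V$ we put
\[ \lambda_W \ = \sum_{F \in \fF_\aA: \, F \subseteq W} w(F), \]
and we call $w$ \emph{separating} if $\lambda_H<1$ for all $H \in \aA$. The
\emph{intersection poset} $\lL_\aA$ consists of the nonempty intersections of
subsets of $\aA$, including $V$, ordered by reverse inclusion. Its M\"obius
function is determined by
\begin{equation} \label{eq:mu}
  \mu_\aA(V,V)=1, \qquad
  \sum_{X \in \lL_\aA: \, X \supseteq W} \mu_\aA(V,X) = 0
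  \quad \text{for } W \in \lL_\aA \sm \{V\}.
\end{equation}
Total variation distance is $\|P-Q\|_\TV = \max_A |P(A)-Q(A)|$.

The spectrum of the walk was determined in \cite{BHR}. Brown and Diaconis
\cite{BD} derived it again by topological means, and added diagonalizability
and the results on convergence. Brown \cite{Br} extended the theory to left
regular bands; see \cite{St, Sa, ASST} for later algebraic proofs. Eigenvectors
are studied in \cite{De, Pi, Sa}.

\subsection{Functions of a hyperplane walk}

Let $\bB \subseteq \aA$. Every face $F$ of $\aA$ lies in a unique face
$\overline F$ of $\bB$, obtained by forgetting the signs outside $\bB$. If
$(X_i)$ is the hyperplane walk on $\cC_\aA$, then $(\overline{X_i})$ is the
\emph{induced process} on $\cC_\bB$, studied in \cite{AD} following a
suggestion of Uyemura Reyes. For $F \in \fF_\aA$ and $D \in \cC_\bB$ we write
$FD$ for $\overline F D$. The rule (\ref{eq:rule}) holds for this product and
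all $H \in \bB$.

\section{Main results}
\label{sec:main}

We fix $\aA$, $w$ and $\bB \subseteq \aA$ as above. The first statement is
\cite[Corollary 3.2]{AD}.

\begin{proposition} \label{prop:markov}
For every starting distribution, the induced process is a Markov chain. It is
the hyperplane walk on $\bB$ associated to $w^*(G)=\sum_{F \subseteq G} w(F)$,
and its transition matrix $K^*$ acts on functions $\varphi: \cC_\bB \to \RR$ by
\[ (K^*\varphi)(D) \ = \ \sum_{F \in \fF_\aA} w(F)\, \varphi(FD). \]
\end{proposition}

\begin{proof}
By (\ref{eq:rule}), $X_i=F_iX_{i-1}$ implies $\overline{X_i}=\overline{F_i}\
\overline{X_{i-1}}$. The faces $\overline{F_i}$ have law $w^*$ and are
independent of each other and of $X_0$.
\end{proof}

The next statement is \cite[Theorem 3.3]{AD}. The case $\bB=\aA$ is the theorem
of \cite{BHR, BD}, as stated in \cite[Theorem 2.1]{AD}.

\begin{theorem} \label{thm:main}
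Let $K^*$ be the transition matrix of the induced chain on $\cC_\bB$.
\begin{itemize}
\item[(i)] We have $\det(xI-K^*)=\prod_{W \in \lL_\bB}(x-\lambda_W)^{m^*_W}$,
where
\[ m^*_W \ = \ |\mu_\bB(V,W)| \ = \ (-1)^{\codim W}\mu_\bB(V,W). \]
\item[(ii)] $K^*$ is diagonalizable.
\item[(iii)] There is a unique stationary distribution $\bar\pi$ for $K^*$ if
and only if $\lambda_H<1$ for all $H \in \bB$, that is, each $H \in \bB$ fails
to contain some face of positive weight. If $w$ is separating, then the walk on
$\aA$ has a unique stationary distribution $\pi$, and $\bar\pi(D)=\sum_{C
\subseteq D}\pi(C)$ for $D \in \cC_\bB$.
\item[(iv)] Suppose that $\bar\pi$ is unique, and let $F_1,F_2,\dots$ be
independent with law $w$. The law $(K^*_D)^l$ of the chain after $l \ge 1$ steps
from $D \in \cC_\bB$ satisfies
\[ \|(K^*_D)^l-\bar\pi\|_\TV \ \le \
   P\Big(F_1F_2\cdots F_l \subseteq \bigcup_{H \in \bB}H\Big)
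   \ \le \ \sum_{H \in \bB}\lambda_H^l. \]
\end{itemize}
\end{theorem}

For $S \subseteq \bB$, consider the function $\sigma_S=\prod_{H \in S}\sigma_H$
on $\cC_\bB$, with $\sigma_\varnothing=1$. These functions span
$\RR^{\cC_\bB}$, because the indicator of a chamber $D$ is $\prod_{H \in \bB}
(1+\sigma_H(D)\sigma_H)/2$. Write $\lambda(S)=\lambda_{\cap S}$ for the total
weight of the faces lying on every hyperplane of $S$, and put $S_F=\{H \in S: F
\subseteq H\}$. By (\ref{eq:rule}) we have $\sigma_S(FD)=\pm\sigma_{S_F}(D)$,
where the sign does not depend on $D$ and is $+$ if $S_F=S$. Therefore
\begin{equation} \label{eq:key}
  K^*\sigma_S \ = \ \lambda(S)\,\sigma_S \ +
  \sum_{F: \, S_F \subsetneq S} \pm\, w(F)\,\sigma_{S_F}.
\end{equation}

Up to an affine change, the $\sigma_H$ are the Heaviside functions of Varchenko
and Gel'fand \cite{VG}. Denham \cite{De} applied the structure theory of
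\cite{VG} to hyperplane walks, and constructed eigenvectors from flags of faces.
We need only (\ref{eq:key}). The idea of the next proof, that the terms off the
diagonal belong to strictly larger eigenvalues, is Steinberg's \cite{St}. With
sign functions, the strict inequality holds for every $w$ and no reduction is
required.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
A face $F$ occurring in the sum in (\ref{eq:key}) is counted by $\lambda(S_F)$
but not by $\lambda(S)$, so $\lambda(S_F) \ge \lambda(S)+w(F)$. Hence every
nonzero term of that sum has $\lambda(S_F)>\lambda(S)$. Let $t_1>\cdots>t_r$ be
the distinct values of $\lambda(S)$, let $U_j$ be the span of the $\sigma_S$
with $\lambda(S) \ge t_j$, and let $U_0=0$. Then (\ref{eq:key}) gives
$(K^*-t_jI)U_j \subseteq U_{j-1}$. Since $U_r=\RR^{\cC_\bB}$, we get
$(K^*-t_1I)\cdots(K^*-t_rI)=0$. A matrix annihilated by a product of distinct
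linear factors is diagonalizable.
\end{proof}

To find the multiplicities we extract a basis. List the subsets of $\bB$ in
order of weakly increasing size, and let $\nN$ consist of those $S$ for which
$\sigma_S$ is not a linear combination of earlier functions $\sigma_T$. Then
$(\sigma_S)_{S \in \nN}$ is a basis of $\RR^{\cC_\bB}$. Moreover, if $T
\subsetneq S$, then $\sigma_T$ is a combination of basis elements which come
before $S$. The relation used in the following lemma goes back to \cite{VG}; see
also \cite{DB}.

\begin{lemma} \label{lem:indep}
If $S \in \nN$, then $\cap S$ is nonempty and has codimension $|S|$.
\end{lemma}

\begin{proof}
Otherwise the linear parts of the $\ell_H$, for $H \in S$, are dependent. So
$\sum_{H \in S}c_H\ell_H$ is constant for some reals $c_H$, not all zero, and we
may assume that the constant is $\le 0$. Choose $\epsilon_H=\pm1$ with
$\epsilon_Hc_H \ge 0$. No chamber has $\sigma_H=\epsilon_H$ for all $H \in S$,
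since the sum would be positive there. Thus $\prod_{H \in S}
(1+\epsilon_H\sigma_H)=0$ on $\cC_\bB$. Expanding the product expresses
$\sigma_S$ in terms of the $\sigma_T$ with $T \subsetneq S$, so $S \notin \nN$.
\end{proof}

The last ingredient is a local version of the antipodal map. For central
arrangements, the interplay of the antipodal map with the eigenspaces is studied
in \cite[Chapter IV]{RSW}; see also \cite[Chapter 12]{AM}. We are not aware of
an earlier use of its trace to determine the multiplicities.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By (\ref{eq:key}), $K^*$ is triangular in the basis $(\sigma_S)_{S \in \nN}$,
with diagonal entries $\lambda_{\cap S}$. By Lemma \ref{lem:indep}, each of
these intersections $\cap S$ belongs to $\lL_\bB$. Hence
\[ \det(xI-K^*)=\prod_{W \in \lL_\bB}(x-\lambda_W)^{n_W}, \qquad
   n_W=\#\{S \in \nN: \cap S=W\}. \]
As $n_W \ge 0$, it remains to show that $(-1)^{\codim W}n_W=\mu_\bB(V,W)$. We
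check that the left side satisfies (\ref{eq:mu}). Clearly $n_V=1$.

Let $W \in \lL_\bB \sm \{V\}$, and pick $p \in W$ lying on no hyperplane of
$\bB$ other than those containing $W$. For $D \in \cC_\bB$ and $y \in D$, let
$R(D)$ be the chamber containing $p-\varepsilon(y-p)$ for small $\varepsilon>0$.
Thus we step away from $D$, rather than towards it, and
\[ \sigma_H(R(D)) \ = \ \begin{cases}
     -\sigma_H(D), & \text{if } W \subseteq H, \\
     \sigma_H(p) \ne 0, & \text{otherwise.} \end{cases} \]
Some $H \in \bB$ contains $W$, so $R$ fixes no chamber. Therefore the operator
$\varphi \mapsto \varphi \circ R$ on $\RR^{\cC_\bB}$ has trace zero. On the
other hand, $\sigma_S \circ R$ equals $(-1)^{|S|}\sigma_S$ if $\cap S \supseteq
W$, and equals $\pm\sigma_T$ for some $T \subsetneq S$ if not. So this operator
is also triangular in our basis. Summing its diagonal entries and using Lemma
\ref{lem:indep}, we obtain
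\[ 0 \ = \sum_{S \in \nN: \, \cap S \supseteq W}(-1)^{|S|}
     \ = \sum_{X \in \lL_\bB: \, X \supseteq W}(-1)^{\codim X}\,n_X. \qedhere \]
\end{proof}

The remaining parts follow from the coupling of \cite[Section 3]{AD}, which is a
form of the backward iteration in \cite{BD}.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii) and (iv)]
Put $G=F_1\cdots F_l$, and let $E$ be the event that some $H \in \bB$ contains
all of $F_1,\dots,F_l$. Then $P(E) \le \sum_{H \in \bB}\lambda_H^l$. A face of
$\aA$ either lies in $H$ or misses it, so by (\ref{eq:rule}), $E$ is exactly the
event $G \subseteq \bigcup_{H \in \bB}H$. Outside $E$, the chamber $GD$ does not
depend on $D$.

Every finite Markov chain has a stationary distribution. Let $\nu$ be one for
$K^*$, and let $Y$ have law $\nu$ and be independent of the $F_i$. Since
reversing the order of the $F_i$ preserves their joint law, $GD$ has law
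$(K^*_D)^l$ and $GY$ has law $\nu$. They agree outside $E$, so
\[ \|(K^*_D)^l-\nu\|_\TV \ \le \ P(E) \ \le \ \sum_{H \in \bB}\lambda_H^l. \]
This proves (iv). If all $\lambda_H<1$, it also shows that $\nu=\lim_l
(K^*_D)^l$, so $\nu$ is unique. If some $\lambda_H=1$, the chain never crosses
$H$, and each side of $H$ carries a stationary distribution. Finally, if $w$ is
separating, then $\bar\pi$ is unique, and so is $\pi$ by the case $\bB=\aA$. The
image of $\pi$ under $C \mapsto \overline C$ is stationary by Proposition
\ref{prop:markov}, so it equals $\bar\pi$.
\end{proof}

\begin{remark}
The proof of (i) shows that $(-1)^{\codim W}\mu_\bB(V,W) \ge 0$, which is the
sign rule of \cite{Ro} for real arrangements. Comparing degrees in (i) gives
Zaslavsky's formula $\#\cC_\bB=\sum_{W \in \lL_\bB}|\mu_\bB(V,W)|$ \cite{Za}.
The argument depends on sign vectors, and does not cover Brown's extension to
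general left regular bands \cite{Br}.
\end{remark}

\section{An application to permutation walks}
\label{sec:app}

In Example \ref{ex:three}, $\aA$ is the braid arrangement, formed by the
hyperplanes $x_i=x_j$ in $\RR^n$, and card $i$ is above card $j$ when $x_i>x_j$.
The weight $w_i$ is carried by the face on which $x_i$ is largest and all other
coordinates are equal. The subarrangement $\bB$ consists of the zero sets of
$x_1-x_2$, $x_2-x_3$ and $x_3-x_1$, whose signs are $a$, $b$ and $c$. These three
linear forms sum to zero, so
\[ (1+a)(1+b)(1+c) \ = \ (1-a)(1-b)(1-c) \ = \ 0. \]
Hence $ca=-1-ab-bc$ and $abc=-a-b-c$, and the six chambers give the basis
$1,a,b,c,ab,bc$. With $u=1-w_1-w_2-w_3$, identity (\ref{eq:key}) reads
\[ K^*a \ = \ (u+w_3)\,a+w_1-w_2, \qquad
   K^*(ab) \ = \ u\,ab+w_1b-w_3a-w_2, \]
together with the cyclic shifts of these equations. The eigenvalues are therefore
$1$, $u+w_1$, $u+w_2$, $u+w_3$, $u$, $u$. The eigenvalue $u$ attached to $ab$
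meets the eigenvalue $u+w_3$ attached to $a$ exactly when $w_3=0$, and then the
coefficient of $a$ in $K^*(ab)$ vanishes. This is the mechanism which excludes
Jordan blocks in the proof of (ii). For $W=\{x_1=x_2=x_3\}$, the map $R$ reverses
the three cards, and its trace gives $1-3+n_W=0$.

\end{document}
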